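\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{corollary}{Corollary}[subsection]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\defect}{\mathrm d}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\IN}{\mathbb N}
\newcommand{\p}{\mathbb P}
\newcommand{\s}{\mathscr S}
\newcommand{\N}{\mathrm N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}

\title[Quotients of type $(\mathscr L)$]{Quotients of type $(\mathscr L)$ and the unipotent radical of a wonderful subgroup}
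\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a wonderful subgroup of a complex semisimple group, with spherical system $\s$. We determine all quotients of type $(\mathscr L)$ of $\s$ and the corresponding inclusions of subgroups. This removes the hypotheses from the description given by Bravi and Pezzini for quotients of higher defect, and extends it to quotients of constant defect and to non-minimal quotients. If $Q$ is a parabolic subgroup minimal containing $H$, we obtain from the Cartan pairing the simple summands of $\mathrm{Lie}\,Q^u/\mathrm{Lie}\,H^u$, their dimensions, and the equations of $\mathrm{Lie}\,H^u$. We also settle the conjecture of Bravi and Pezzini on these quotients: its first part is true, and its second part is true up to a twist by characters which cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

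The wonderful varieties of a complex semisimple group $G$ are classified by spherical systems. This was conjectured by Luna \cite{Lu01}. Uniqueness is due to Losev \cite{Lo09}, and existence to Bravi and Pezzini \cite{BP14,BP15,BP16}; see also Cupit-Foutou \cite{CF}. The classification does not by itself give the Levi decomposition of the subgroup $H$ attached to a system $\s$. A Levi subgroup $L$ is described in \cite[\S3]{BP14}. To reach the unipotent radical, that paper compares $H$ with larger subgroups $K$ having the same Levi subgroup up to the connected center. These inclusions correspond to the \emph{quotients of type $(\mathscr L)$} of $\s$.

The main result on such quotients is \cite[Theorem 5.3.1]{BP14}. It describes $H$ inside $K$ when the quotient is minimal, raises the defect by some $k>0$, both systems are spherically closed, and certain localizations of $\s$ behave in a prescribed way. Its input includes the subgroups of $k+1$ localizations, each with a quotient of type $(\mathscr L)$ of constant defect. For quotients of constant defect there is only a conjectural construction, \cite[Conjecture 5.2.1]{BP14}. Here we describe all quotients of type $(\mathscr L)$, with none of these assumptions.

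In \S\ref{s:radical} we treat the largest ones, given by $H\subseteq HQ^r$ with $Q$ a parabolic subgroup minimal containing $H$. Consider the non-negative integral combinations of the colors dominating $G/Q$ which vanish on all spherical roots supported in the Levi subgroup of $Q$. They form a free monoid, and its generators $E_1,\ldots,E_s$ correspond to the simple summands $V_1,\ldots,V_s$ of the $L$-module $\fq^u/\fh^u$. The coefficients of $E_j$ give $\dim V_j$, and the solutions $\gamma$ of the linear system $c(E_i,\gamma)=\delta_{ij}$ give the equations of $\fh^u$ (Theorem~\ref{thm:radical}). This is the direct computation whose absence is noted in \cite[\S3.3]{BP14}.

In \S\ref{s:L} we list all quotients of type $(\mathscr L)$ with their subgroups (Theorem~\ref{thm:all}). We also show that a minimal quotient is of type $(\mathscr L)$ exactly when some spherical root disappears in it while its support still moves a color. There are then $k+1$ such roots, where $k\geq0$ is the increase of the defect, and $K/H$ is the complement of $k+1$ hyperplanes in a projective space (Theorem~\ref{thm:minimal}). The conjecture is settled in \S\ref{s:conj}, where we also find the exact range of validity of its first part.

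Several earlier works are close to ours. The types of minimal quotients, and partial criteria to recognize them, are due to Bravi and Luna \cite[\S2.3.5]{BL11}. When $Q$ is a Borel subgroup, $H$ was recovered from $\s$ by Avdeev \cite{Av15}, building on Luna's use of Demazure roots. Our sets $\Psi_j$ generalize his active roots, and our coordinates $x_\sigma$ imitate the Cox coordinates used there. The papers \cite{Av24,Av26} go in the opposite direction, from $H$ to $\s$. The affine variety $Q/H$ is used in \cite{Lo09} and \cite[\S3.3]{BP14}. The relation between its $Q$-invariant valuations and the action of $Q^u$ is due to Pezzini \cite{Pe17,Pe26}; Lemma~\ref{lem:grading} is a form of it, which we prove directly.

We take the existence of $H$ as known, and we add nothing when $H$ lies in no proper parabolic subgroup; those subgroups are tabulated in \cite{BP15}. The only list that we inspect is the list of spherical roots.

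\section{Definitions}

The group $G$ is connected and semisimple over $\C$. We fix opposite Borel subgroups $B$, $B_-$ with intersection $T$, and write $S$ for the set of simple roots, numbered as in Bourbaki. The identity component, radical and unipotent radical of a group $K$ are $K^\circ$, $K^r$ and $K^u$. Lie algebras are denoted by Gothic letters.

\subsection{Wonderful varieties and their quotients}\label{s:basic}
The facts in this subsection can be found in \cite{Lu01}, \cite{BL11} and \cite[\S2]{BP14}, unless another source is given.

Let $X$ be a wonderful $G$-variety on which the center of $G$ acts trivially. Let $H$ be a generic stabilizer, $\s=(S^p,\Sigma,\mathbf A)$ the spherical system, $\Delta$ the set of colors, $c$ the Cartan pairing, and $D^\sigma$ ($\sigma\in\Sigma$) the prime $G$-divisors. For $\lambda=\sum\lambda_\sigma\sigma\in\Z\Sigma$, a $B$-eigenfunction $f_\lambda$ of weight $\lambda$ satisfies
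\[
\operatorname{div}f_\lambda=\sum_{D\in\Delta}c(D,\lambda)D-\sum_{\sigma\in\Sigma}\lambda_\sigma D^\sigma .
\]
There is a unique $B_-$-fixed point in $X$, and it lies on no color. The spherical roots are orthogonal to $S^p$, and distinct spherical roots have non-positive scalar product \cite{Br90}. The defect $\defect(\s)=|\Delta|-|\Sigma|$ is the dimension of the center of a Levi subgroup of $H$.

The colors are a basis of $\mathrm{Pic}\,X$, and we define integers $\kappa_D$ by
\[
-K_X=\sum_{D\in\Delta}\kappa_DD+\sum_{\sigma\in\Sigma}D^\sigma .
\]
Let $D$ be moved by $\alpha\in S$. By \cite{Br97,Lu97}, $\kappa_D=1$ if $\alpha$ or $2\alpha$ is in $\Sigma$. Otherwise $\kappa_D$ is the value of $\alpha^\vee$ on the sum of the positive roots not supported in $S^p$.

A set $\Delta'\subseteq\Delta$ is \emph{distinguished} if some combination of its elements with positive coefficients is non-negative on $\Sigma$. The elements of $\IN\Sigma$ killed by all colors of $\Delta'$ then form a free monoid \cite{B13}. Its basis $\Sigma/\Delta'$ is the set of spherical roots of the quotient $\s/\Delta'$. The colors of the quotient are $\Delta\setminus\Delta'$, and $S^p/\Delta'$ is the set of simple roots which move none of them. The following is immediate.
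\begin{itemize}
\item[$(*)$] If all colors of a distinguished set $\Delta'$ are $\leq0$ on $\mu\in\IN\Sigma$, then $\mu\in\IN(\Sigma/\Delta')$.
\end{itemize}
A distinguished set is \emph{parabolic} if $\Sigma/\Delta'=\emptyset$. Equivalently, some positive combination of its elements is positive on all of $\Sigma$.

A subgroup $K\supseteq H$ is \emph{co-connected} if $K/H$ is connected. It is then determined by the weight lattice of $G/K$ and the set $\Delta_K$ of colors dominating $G/K$; this holds for any spherical $H$ \cite{Kn91}. In our case $\Delta_K$ is distinguished, and non-empty if $K\neq H$. The map $K\mapsto\Delta_K$ is an isomorphism of ordered sets from the co-connected subgroups of finite index in their normalizer onto the distinguished sets. Parabolic subgroups correspond to parabolic sets.

If $Q$ is a parabolic subgroup minimal containing $H$, the image of $H$ in $Q/Q^u$ lies in no proper parabolic subgroup. It is therefore reductive, and its centralizer has the same identity component as the center of $Q/Q^u$. In particular $HQ^r$ has finite index in its normalizer.

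\begin{definition}
A distinguished set, its quotient and its subgroup $K$ are \emph{of type $(\mathscr L)$} if $K\subseteq HQ^r$ for some parabolic subgroup $Q$ minimal containing $H$.
\end{definition}

By \cite[Proposition 3.1.1]{BP14}, this agrees with the combinatorial definition given there.

\subsection{Spherical roots lost in a quotient}
We say that $\sigma$ \emph{occurs} in $\mu\in\IN\Sigma$ if $\mu_\sigma\neq0$.

\begin{definition}
For a distinguished set $\Delta'$, let $\Sigma(\Delta')$ be the set of $\sigma\in\Sigma$ which occur in no element of $\Sigma/\Delta'$ and satisfy $\supp\sigma\not\subseteq S^p/\Delta'$.
\end{definition}

\begin{lemma}\label{lem:table}
Let $\sigma\in\Sigma(\Delta')$.
\begin{enumerate}
\item Exactly one simple root $\alpha=\pi(\sigma)$ of $\supp\sigma$ is not in $S^p/\Delta'$. Either $\sigma=\alpha$, or $\supp\sigma\setminus S^p=\{\alpha,\beta\}$ as in the table below. In the second case $\langle\sigma,\beta^\vee\rangle=1$, the root $\beta$ moves a single color $D_\beta$, and $D_\beta$ is the only color of $\Delta'$ positive on $\sigma$.
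\[
\begin{array}{l|l|c|c|r}
\supp\sigma&\sigma&\alpha&\beta&\langle\sigma,\alpha^\vee\rangle\\ \hline
\mathsf A_m,\ m\geq2&\alpha_1+\dots+\alpha_m&\alpha_m&\alpha_1&1\\
\mathsf B_m,\ m\geq3&\alpha_1+\dots+\alpha_m&\alpha_m&\alpha_1&0\\
\mathsf C_m,\ m\geq2&\alpha_1+2(\alpha_2+\dots+\alpha_{m-1})+\alpha_m&\alpha_1&\alpha_2&0\\
\mathsf G_2&\alpha_1+\alpha_2&\alpha_1&\alpha_2&-1
\end{array}
\]
\item The root $\alpha$ moves exactly one color outside $\Delta'$, and this color is $\leq0$ on $\Sigma/\Delta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\alpha\in\supp\sigma\setminus(S^p/\Delta')$ and suppose $\sigma\neq\alpha$. By $(*)$, some color of $\Delta'$ is positive on $\sigma$. A color of $\mathbf A$ is positive only on simple roots. So any such color is the unique color moved by a simple root $\beta$ with $\langle\sigma,\beta^\vee\rangle>0$. Thus $\alpha,\beta\in\supp\sigma\setminus S^p$, and they move different colors, so $\sigma$ is not a sum of two orthogonal simple roots. In the list of wonderful varieties of rank one \cite[\S1.1]{BL11}, the remaining cases with $|\supp\sigma\setminus S^p|\geq2$ are those of the table. This gives (1).

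Let $\mu\in\Sigma/\Delta'$. Then $(\mu,\sigma)\leq0$, because $\sigma$ does not occur in $\mu$. Since $\mu$ is orthogonal to $S^p/\Delta'$, we get $\langle\mu,\alpha^\vee\rangle\leq0$. If $\alpha$ moved two colors outside $\Delta'$, then $\alpha\in\Sigma$, and $(*)$ would give $\alpha\in\Sigma/\Delta'$, contradicting this inequality. So there is one such color, and on $\Sigma/\Delta'$ it is a positive multiple of $\alpha^\vee$.
\end{proof}

\begin{lemma}\label{lem:fibers}
A fiber $\pi^{-1}(\alpha)\subseteq\Sigma(\Delta')$ with more than one element consists of $\alpha$ and of one root with support of type $\mathsf C_m$ or $\mathsf G_2$. Each connected component of $S$ contains at most one such $\alpha$.
\end{lemma}

\begin{proof}
Suppose that the fiber contains two non-simple roots $\sigma,\sigma'$, with $\beta,\beta'$ as in the table. The component is not of type $\mathsf G_2$, so $\langle\sigma',\alpha^\vee\rangle\geq0$. We claim that $\langle\sigma',\beta^\vee\rangle<0$. If not, the inequality $(\sigma,\sigma')\leq0$ forces $\sigma'$ to be orthogonal to $\supp\sigma$. This set is connected and meets $\supp\sigma'$, so it is contained in $\supp\sigma'$. Then $\beta=\beta'$, which is absurd since $\langle\sigma',\beta'^\vee\rangle=1$.

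The claim and its symmetric show that all colors of $\Delta'$ are $\leq0$ on $\sigma+\sigma'$. This contradicts $(*)$. Hence the fiber is $\{\alpha,\sigma\}$. Type $\mathsf A_m$ is excluded by $(\alpha,\sigma)\leq0$, and type $\mathsf B_m$ with $m\geq3$ by $\alpha\perp S^p$.

Finally, two subdiagrams of type $\mathsf C_m$ ($m\geq2$) or $\mathsf G_2$ of a connected diagram are nested. The last assertion now follows from the uniqueness in Lemma~\ref{lem:table}(1).
\end{proof}

\section{From the Cartan pairing to the unipotent radical}\label{s:radical}

\subsection{Statement}\label{s:statement}
Let $\Delta''$ be a minimal parabolic set of colors and $Q\supseteq H$ its subgroup. We may assume $Q\supseteq B_-$. Let $M\supseteq T$ be the Levi subgroup of $Q$, with simple roots $S_M=S^p/\Delta''$, Borel subgroup $B_M=B\cap M$ and connected center $C$. After a conjugation we have $H=LH^u$ with $L\subseteq M$ and $H^u\subseteq Q^u$, and $B_ML$ is open in $M$. Note that $\N_M(L)^\circ=L^\circ C$.

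We write $V(\lambda)$ for the simple $M$-module of highest weight $\lambda$. For a weight $\gamma$ non-trivial on $C$, let $\fg(\gamma)\subseteq\fg$ be the $C$-eigenspace of weight $\gamma|_C$. It is zero or a simple $M$-module \cite[Theorem 1.9]{Ko10}.

Let $\Sigma_M$ be the set of spherical roots supported in $S_M$, and put $\Sigma^u=\Sigma\setminus\Sigma_M=\Sigma(\Delta'')$. By Lemma~\ref{lem:table}, a root $\sigma\in\Sigma^u$ agrees with $\pi(\sigma)$ on $C$. Consider the monoids
\begin{align*}
\Gamma&=\{\lambda\in\Z\Sigma \mid c(D,\lambda)\geq0\text{ for all }D\in\Delta''\},\\
\mathcal E&=\{E\in\IN\Delta''\mid c(E,\sigma)=0\text{ for all }\sigma\in\Sigma_M\}.
\end{align*}

\begin{definition}\label{def:deg}
Let $E_j=\sum_Dd_j(D)D$, for $1\leq j\leq s$, be the indecomposable elements of $\mathcal E$, and let $e_1,\ldots,e_s$ be the standard basis of $\Z^s$. Put
\[
\deg\lambda=\sum_jc(E_j,\lambda)e_j,\qquad \Psi_j=\{\gamma\in\IN\Sigma^u\mid\deg\gamma=e_j\}.
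\]
The numbering of the $E_j$ is \emph{admissible} if for every $\sigma\in\Sigma^u$ there is $j$ such that
\[
\deg\sigma=e_j-a(\sigma),\qquad a(\sigma)=\sum_{i<j}a_i(\sigma)e_i,\qquad a_i(\sigma)\in\IN .
\]
We then write $\sigma\in\Sigma_j$.
\end{definition}

\begin{theorem}\label{thm:radical}\
\begin{enumerate}
\item The monoid $\mathcal E$ is free, it has an admissible numbering, and the sets $\Sigma_j$ are non-empty.
\item The $L$-module $\fq^u/\fh^u$ is a direct sum of pairwise non-isomorphic simple modules $V_1,\ldots,V_s$, with
\[
\dim V_j=\sum_Dd_j(D)\kappa_D .
\]
The multiplicity of $V_j^*$ in $V(\lambda)$ is $1$ if $\lambda\in\Gamma$ and $\deg\lambda=e_j$, and $0$ otherwise.
\item The elements $\gamma\in\Psi_j$ have distinct restrictions to $C$, and each space $\Hom_L(\fg(-\gamma),V_j)$ is a line. These lines have generators $\phi_\gamma$, extended by zero on the other $C$-eigenspaces of $\fq^u$, such that
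\[
\fh^u=\bigcap_{j=1}^s\ker\phi_j,\qquad \phi_j=\sum_{\gamma\in\Psi_j}\phi_\gamma .
\]
The group $C\cap L$ is defined in $C$ by the equations $\gamma=\gamma'$, for $\gamma,\gamma'\in\Psi_j$ and $1\leq j\leq s$.
\item Fix an admissible numbering. Then all $\fn_j=\ker\phi_1\cap\dots\cap\ker\phi_j$ are subalgebras of $\fq^u$. Any choice of generators $\phi_\gamma$ with this property yields a $C$-conjugate of $\fh^u$.
\end{enumerate}
\end{theorem}

The proof occupies \S\S\ref{s:fiber}--\ref{s:end}.

\subsection{The fiber over $G/Q$}\label{s:fiber}
Put $Y=Q/H$, and let $\overline Y$ be its closure in $X$. The map $G/H\to G/Q$ extends to $X$, and is trivial with fiber $\overline Y$ over the open $B$-orbit. So $Y$ is a spherical $M$-variety. Its $B_M$-eigenfunctions are the restrictions of the $f_\lambda$, and its $B_M$-stable prime divisors are the $D\cap Y$ with $D\in\Delta''$. Each $D^\sigma$ gives a $Q$-invariant valuation $\nu_\sigma$ of $\C(Y)$, with $\nu_\sigma(f_\lambda)=-\lambda_\sigma$.

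We first define $s$, $\fn_j$, $V_j$ and $\deg$ geometrically; Lemma~\ref{lem:E} will show that $s$ and $\deg$ agree with Definition~\ref{def:deg}. Choose a maximal chain of $L$-stable subalgebras
\[
\fq^u=\fn_0\supsetneq\fn_1\supsetneq\dots\supsetneq\fn_s=\fh^u .
\]
By nilpotency $\fn_j\supseteq[\fn_{j-1},\fn_{j-1}]$. Hence $\fn_{j-1}=V_j\oplus\fn_j$ for a simple $L$-module $V_j$. Put $V=\bigoplus V_j$. The map
\[
(v_1,\ldots,v_s)\mapsto\exp(v_1)\cdots\exp(v_s)H^u
\]
is an $L$-equivariant isomorphism $V\to Q^u/H^u$. On $Q^u/\exp\fn_j$, right multiplication by $\exp V_j$ translates $v_j$ and commutes with $Q^u$. Therefore $\fq^u$ acts on $V$ by \emph{triangular} vector fields: the $V_j$-component depends only on $v_1,\ldots,v_{j-1}$.

We have $Y=M\times_LV$, so $Y$ is affine and $\C[Y]=\bigoplus_{\lambda\in\Gamma}V(\lambda)$. Since $\C[Y]$ is induced from $\C[V]$,
\begin{equation}\label{eq:mf}
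\text{$\C[V]$ is a multiplicity-free $L$-module.}
\end{equation}
In particular the $V_j$ are pairwise non-isomorphic, and $V^L=0$. The torus $A_0=(\C^*)^s$ acts on $Y$ by scaling the $V_j$, and commutes with $M$. So each $V(\lambda)$ has a multidegree $\deg\lambda\in\IN^s$, and $\deg$ extends to a linear map $\Z\Sigma\to\Z^s$.

\begin{lemma}\label{lem:grading}\
\begin{enumerate}
\item The algebra $\C[Y]$ is graded by $\Z\Sigma/\Z\Sigma_M=\Z\Sigma^u$, with $V(\lambda)$ placed in the class of $\lambda$.
\item Each $\xi\in\fq^u$ acts as a sum of derivations $\xi_\gamma$ of degree $-\gamma$, with $\gamma\in\IN\Sigma^u\setminus\{0\}$. The map $\xi\mapsto\xi_\gamma$ is $M$-equivariant, and zero on the $C$-eigenspaces other than $\fg(-\gamma)$.
\item The finite set $\mathcal R$ of those $\gamma$ for which this map is non-zero contains a positive multiple of every $\sigma\in\Sigma^u$.
\item The map $\deg$ vanishes on $\Sigma_M$.
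\end{enumerate}
\end{lemma}

\begin{proof}
The functions with $\nu_\sigma\geq-n$ form a $Q$-submodule of $\C[Y]$, namely the sum of the $V(\lambda)$ with $\lambda_\sigma\leq n$. Hence $V(\lambda)V(\lambda')$ involves only highest weights in $\lambda+\lambda'-\IN\Sigma$, and $\xi V(\lambda)$ only highest weights in $\lambda-\IN\Sigma$. An element of $\IN\Sigma$ is trivial on $C$ exactly when it lies in $\IN\Sigma_M$. Comparing $C$-weights gives (1) and (2).

Let $\ell\colon\Z\Sigma\to\Z$ be a linear form which defines an algebra grading of $\C[Y]$, and suppose that $\fq^u$ does not raise degrees. We claim that $\ell\geq0$ on $\Sigma$. Indeed, minus the top degree is a $Q$-invariant valuation $\nu$. Its center on $\overline Y$ is complete and $B_-$-stable, so it contains the $B_-$-fixed point of $X$. The function $f_{-\sigma}$ is regular at this point, whence $\ell(\sigma)=\nu(f_{-\sigma})\geq0$.

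So a form on $\Z\Sigma^u$ which is non-negative on $\mathcal R$ is non-negative on $\Sigma^u$. This gives (3). For (4), let $\ell$ be a coordinate of $\deg$, and put $h(\lambda)=\sum_{\sigma\in\Sigma^u}\lambda_\sigma$. For large $N$ the claim applies to both $Nh+\ell$ and $Nh-\ell$. Hence $\ell$ vanishes on $\Sigma_M$.
\end{proof}

The grading defines a faithful action of $A=(\C^*)^{\Sigma^u}$ on $Y$, commuting with $M$, such that $f(x\cdot y)=x^\lambda f(y)$ for $f$ of degree $\lambda$. We have $A_0\subseteq A$, and $C$ acts on $Y$ through $A$. Let $\Lambda$ be the kernel of $\deg$ on $\Z\Sigma^u$.

\begin{lemma}\label{lem:torus}
The map $C\to A$ induces an isomorphism $C/(C\cap L)\cong A/A_0$, and this torus acts freely on the zero section $M/L$. Restriction to $C$ identifies $\Lambda$ with the character group of $C/(C\cap L)$.
\end{lemma}

\begin{proof}
The torus $A$ preserves $M/L=Y^{A_0}$. It acts there through $(\N_M(L)/L)^\circ=C/(C\cap L)$, and it surjects onto this group. An element of the kernel acts on the fiber $V$ and commutes with $A_0$ and $L$. It is therefore linear and scalar on each $V_j$, so it lies in $A_0$.
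\end{proof}

\begin{lemma}\label{lem:E}
The monoid $\mathcal E$ is free on $s$ generators $E_j=\sum d_j(D)D$, which satisfy $\deg=\sum_jc(E_j,-)e_j$ and $\dim V_j=\sum_D d_j(D)\kappa_D$. The colors appearing in the $E_j$ are linearly independent as forms on $\Z\Sigma$. Each $E_j$ contains a color which appears in no other $E_i$.
\end{lemma}

\begin{proof}
The map $B_M\times V\to Y$ is smooth, and its image $Y^\circ$ is the preimage of the open $B_M$-orbit of $M/L$. So each $D\in\Delta''$ cuts a reduced divisor on $V$. Let $p_D$ be an equation of it, with $p_D=1$ if $D\cap V=\emptyset$. Since $A_0$ is connected, it preserves $D\cap Y$. Hence $p_D$ is homogeneous in each $v_j$, of some degree $d_j(D)$. Put $E_j=\sum d_j(D)D$.

Up to a constant, $f_\lambda|_V=\prod p_D^{c(D,\lambda)}$. This gives the formula for $\deg$, and then $E_j\in\mathcal E$ by Lemma~\ref{lem:grading}(4). Applying the formula to some $\lambda\in\Gamma$ of degree $e_j$, we find a color $D$ with $d_i(D)=\delta_{ij}$ for all $i$.

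The variety $Y^\circ$ is a vector bundle over a product of a torus and an affine space, so its divisors are principal. Thus each color meeting $V$ is defined on $Y^\circ$ by some $f_\lambda$. These colors are therefore linearly independent on $\Z\Sigma$.

Let $E\in\mathcal E$. The form $c(E,-)$ is a one-parameter subgroup of $A$ with non-negative weights on $\C[Y]$. It has a fixed point on the closed subvariety $M/L$, so it lies in $A_0$ by Lemma~\ref{lem:torus}. Thus $c(E,-)=\sum n_jc(E_j,-)$, with $n_j\in\IN$. On the affine variety $M/L$ there is a regular $B_M$-eigenfunction vanishing outside the open $B_M$-orbit. Evaluating at its weight shows that $E$ involves only colors meeting $V$. By linear independence, $E=\sum n_jE_j$.

It remains to compute $\dim V_j$. The complement of the colors in $X$ is $P_X^u\times\C^\Sigma$, where $P_X$ is the stabilizer of the open $B$-orbit. Take the exterior product of the vector fields given by a basis of $\mathfrak p_X^u$ and by a basis of a complement of $\bigcap_\sigma\ker\sigma$ in $\mathfrak t$. This anticanonical section vanishes to order one on each $D^\sigma$, so its divisor is $\sum D^\sigma+\sum\kappa_DD$.

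The factors coming from the nilradical opposite to $\fq^u$ trivialize the normal bundle of $Y$. The other factors come from $\mathfrak m$. Their product is an $A_0$-invariant anticanonical section of $Y$, with divisor $\sum\kappa_D(D\cap Y)$. Along $V$ it equals $\prod p_D^{\kappa_D}$ times a constant element of $\det V\otimes\det(\mathfrak m/\mathfrak l)$. Invariance under $A_0$ gives $\sum d_j(D)\kappa_D=\dim V_j$.
\end{proof}

\subsection{The vector fields of $\fq^u$}\label{s:fields}
The algebra $\fq^u$ kills the graded subalgebra $\C[M/L]$, so every $\xi_\gamma$ is tangent to the fibers of $Y\to M/L$. From now on we view $\xi_\gamma$ as a vector field on $V$. By $M$-equivariance, it is non-zero for some $\xi$ whenever $\gamma\in\mathcal R$. Its $V_j$-component has multidegree $e_j-\deg\gamma$.

Let $\xi$ be a $C$-eigenvector. By Lemma~\ref{lem:torus}, the $\gamma$ with $\xi_\gamma\neq0$ have distinct degrees. So the $\xi_\gamma$ are the multihomogeneous components of $\xi$, and they are triangular. For $\gamma\in\mathcal R$ we conclude that $\deg\gamma\in e_j-\sum_{i<j}\IN e_i$ for some $j$. This vector is primitive, so Lemma~\ref{lem:grading}(3) shows that $\Sigma^u\subseteq\mathcal R$ and that our numbering is admissible.

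For $\gamma\in\Psi_j$, the field $\xi_\gamma$ is a constant vector of $V_j$. We denote it by $\phi_\gamma(\xi)$, and put $\phi_j=\sum_{\gamma\in\Psi_j}\phi_\gamma$. All other $\xi_\gamma$ vanish at the origin, so the value of $\xi$ there is $(\phi_1(\xi),\ldots,\phi_s(\xi))$. Hence
\begin{equation}\label{eq:kernel}
\fn_j=\ker\phi_1\cap\dots\cap\ker\phi_j ,
\end{equation}
and $\Psi_j\neq\emptyset$.

By admissibility, an element of $\Psi_j$ is the sum of one root $\sigma\in\Sigma_j$, which we call its \emph{top}, and an element of $\IN(\Sigma_1\cup\dots\cup\Sigma_{j-1})$. In particular $\Sigma_j\neq\emptyset$.

\begin{lemma}\label{lem:top}
The elements of $\Psi_j$ with top $\sigma\in\Sigma_j$ are exactly the sums of $\sigma$ and of $a_i(\sigma)$ elements of $\Psi_i$ for each $i<j$. For $0\leq m\leq s$, the differences $\gamma-\gamma'$ with $\gamma,\gamma'\in\Psi_j$ and $j\leq m$ generate $\Lambda\cap\Z(\Sigma_1\cup\dots\cup\Sigma_m)$.
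\end{lemma}

\begin{proof}
We show that every $\mu\in\IN\Sigma^u$ with $\deg\mu=b\in\IN^s$ is a sum of $b_i$ elements of $\Psi_i$ for each $i$. We use induction on the number of terms of $\mu$. Let $\tau\in\Sigma_i$ occur in $\mu$, with $i$ maximal. Then $b_i\geq1$, so $\deg(\mu-\tau)=b-e_i+a(\tau)$ lies in $\IN^s$. Decompose $\mu-\tau$, and add to $\tau$ summands of total degree $a(\tau)$. This proves the first assertion.

Now choose, for each $\sigma\in\Sigma_1\cup\dots\cup\Sigma_m$, one element with top $\sigma$. These elements form a basis of $\Z(\Sigma_1\cup\dots\cup\Sigma_m)$, and their degrees are among $e_1,\ldots,e_m$. The second assertion follows.
\end{proof}

Let $x_\sigma$ be the coordinates on $\C^{\Sigma^u}\supset A$. The formula
\begin{equation}\label{eq:lift}
\widetilde\xi=\sum_\gamma x^\gamma\xi_\gamma
\end{equation}
respects brackets and gives triangular vector fields. So it defines an action of $Q^u$ on $\C^{\Sigma^u}\times V$ which fixes $x$. Letting $L$ act on $V$ alone, we get an action of $LQ^u$. It commutes with the diagonal action of $A_0$, in which $x_\sigma$ has weight $\deg\sigma$.

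\subsection{Non-vanishing}

\begin{proposition}\label{prop:nonzero}
For all $j$ and all $\gamma\in\Psi_j$ we have $\phi_\gamma\neq0$.
\end{proposition}

\begin{proof}
Let $R_j$ be the span of the monomials $x^\gamma$ with $\gamma\in\Psi_j$, and $R'_j$ the span of those with $\phi_\gamma\neq0$. We prove $R'_j=R_j$ by induction on $j$.

\smallskip\noindent\emph{Step 1.}
The $A_0$-equivariant polynomial maps $\C^{\Sigma^u}\to V_1\oplus\dots\oplus V_j$ form the space $\mathcal S_j=\bigoplus_{l\leq j}V_l\otimes R_l$. The group $LQ^u$ acts on $\mathcal S_j$ by moving graphs, and $Q^u$ commutes with the translations by $V_j\otimes R_j$.

The value of $\xi$ at $0\in\mathcal S_j$ is $\sum\phi_\gamma(\xi)\otimes x^\gamma$. On a given $C$-eigenspace at most one element of each $\Psi_l$ contributes, and the $V_l$ are pairwise non-isomorphic. Hence the tangent space at $0$ to the orbit $Q^u\cdot0$ is $\mathcal S_{j-1}\oplus(V_j\otimes R_j')$.

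Orbits of unipotent groups in affine varieties are closed, and their stabilizers are connected. So $Q^u$ is transitive on $\mathcal S_{j-1}$, and the orbit of $0$ in $\mathcal S_j/(V_j\otimes R'_j)$ is the graph of an $L$-equivariant polynomial map
\[
\Theta\colon\mathcal S_{j-1}\to V_j\otimes(R_j/R'_j).
\]
Given $t_l\in R_l$ and $v_l\in V_l$ for $l<j$, write $v\otimes t=\sum v_l\otimes t_l$. By \eqref{eq:mf}, every $L$-equivariant polynomial map $V_1\oplus\dots\oplus V_{j-1}\to V_j$ is zero. Therefore
\begin{equation}\label{eq:theta}
\Theta(v\otimes t)=0,\qquad d\Theta_{v\otimes t}(V_l\otimes t_l)=0\quad(l<j).
\end{equation}

\smallskip\noindent\emph{Step 2.}
Fix $\sigma\in\Sigma_j$ and put $\alpha=\pi(\sigma)$. As $\sigma\in\mathcal R$, we can choose $\eta\in\fg(-\alpha)$ and $v$ with $\eta_\sigma(v)\neq0$. The value of $\eta$ at the point $(v\otimes t,0)$ of the graph is
\begin{equation}\label{eq:eta}
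\sum_\tau\eta_\tau(v)\otimes x_\tau t^{a(\tau)},\qquad\text{where } t^{a(\tau)}=\prod_lt_l^{a_l(\tau)} ,
\end{equation}
and $\tau$ runs over the elements of $\pi^{-1}(\alpha)$ in $\Sigma_1\cup\dots\cup\Sigma_j$. It suffices to choose $t$ so that:
\begin{itemize}
\item[(a)] $d\Theta_{v\otimes t}$ kills the $\mathcal S_{j-1}$-component of \eqref{eq:eta};
\item[(b)] if $a_l(\sigma)>0$, all monomials of $R_l$ have positive coefficients in $t_l$.
\end{itemize}
Indeed, \eqref{eq:eta} is tangent to the graph, so (a) puts its last component in $V_j\otimes R'_j$. The space $R_j'$ is spanned by monomials, and monomials with different tops are different. So $R'_j$ contains all monomials of $x_\sigma t^{a(\sigma)}$. By (b) and Lemma~\ref{lem:top}, these are all the monomials with top $\sigma$.

If $\pi^{-1}(\alpha)$ meets no $\Sigma_i$ with $i<j$, we take $t_l=\sum_{\beta\in\Psi_l}x^\beta$ for all $l<j$. Then (a) and (b) are clear.

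\smallskip\noindent\emph{Step 3.}
Otherwise $\pi^{-1}(\alpha)=\{\sigma,\tau\}$ with $\tau\in\Sigma_i$ and $i<j$, by Lemma~\ref{lem:fibers}. Choose $t_l$ as above for $l\neq i$. If $a_i(\sigma)=0$, take $t_i=x_\tau t^{a(\tau)}$. Then (b) holds, and (a) follows from \eqref{eq:theta}.

Suppose $a_i(\sigma)>0$, and take
\[
t_i=x_\tau t^{a(\tau)}+\sum_\beta x^\beta ,
\]
where $\beta$ runs over the elements of $\Psi_i$ whose top is not $\tau$. Again (b) holds. By \eqref{eq:theta}, condition (a) follows if $d\Theta$ kills $V_i\otimes x^\beta$ for each such $\beta$.

By induction, $\phi_\beta\colon\fg(-\beta)\to V_i$ is surjective. The simple $M$-module $\fg(-\beta)$ lies in a simple ideal of $\fg$. Suppose that this ideal does not contain $\fg(-\alpha)$. Then $[\widetilde\xi,\widetilde\eta]=0$ for all $\xi\in\fg(-\beta)$. The coefficient of $x^\beta x_\sigma$ in this bracket is the derivative of $\eta_\sigma$ along $\phi_\beta(\xi)$. So $\eta_\sigma$ does not depend on $v_i$, contrary to $a_i(\sigma)>0$.

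Thus the spherical roots occurring in $\beta$ are supported in the component of $\alpha$, and they differ from $\sigma$ and $\tau$. By Lemma~\ref{lem:fibers}, each is alone in its fiber of $\pi$. So $\beta$ is the only element of $\IN\Sigma^u$ with restriction $\beta|_C$. It follows that $\xi\in\fg(-\beta)$ acts on $\mathcal S_j$ as the constant field $\phi_\beta(\xi)\otimes x^\beta$. Hence $\Theta$ is invariant under translation by $V_i\otimes x^\beta$, as required.
\end{proof}

\subsection{End of the proof}\label{s:end}
For $\sigma\in\Sigma_j$, let $\phi^\sigma$ be the sum of the $\phi_\gamma$ such that $\gamma$ has top $\sigma$. Since $V_j$ does not occur in $\fq^u/\fn_{j-1}$,
\begin{equation}\label{eq:restriction}
\text{the restriction }\Hom_L(\fq^u,V_j)\to\Hom_L(\fn_{j-1},V_j)\text{ is injective.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:radical}]
Part (1) has been proved. Part (2) follows from \eqref{eq:mf}, Lemma~\ref{lem:E}, and Frobenius reciprocity for the part of $\C[Y]$ of multidegree $e_j$. Part (3) follows from (2), \eqref{eq:kernel}, Proposition~\ref{prop:nonzero}, and Lemmas~\ref{lem:torus} and~\ref{lem:top}.

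For any admissible numbering and any non-zero $\gamma\in\IN\Sigma^u$, the last non-zero coordinate of $\deg\gamma$ is positive. So all $\xi_\gamma$ are triangular for this numbering too, and the corresponding $\fn_j$ are subalgebras. Thus admissible numberings correspond exactly to maximal chains.

Let $\phi'_\gamma$ be other generators as in (4). We may assume inductively, after a conjugation by $C$, that $\phi'_l$ is proportional to $\phi_l$ for $l<j$. Then $\fn_{j-1}\cap\ker\phi'_j$ is a maximal $L$-stable subalgebra of $\fn_{j-1}$, so $\phi_j'$ kills $[\fn_{j-1},\fn_{j-1}]$.

Let $x\in A$ satisfy $x_\tau=1$ for $\tau\notin\Sigma_j$. By Lemma~\ref{lem:torus}, some element of $C$ multiplies each $\phi_l$ with $l<j$ by a scalar, and transforms $\phi'_j$ into a non-zero multiple of $\sum_{\sigma\in\Sigma_j}x_\sigma\phi'^{\sigma}$. Hence each $\phi'^\sigma$ kills $[\fn_{j-1},\fn_{j-1}]$, and so does each $\phi^\sigma$. The same elements of $C$ complete the induction, once we know that $\phi'^\sigma$ is proportional to $\phi^\sigma$.

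Suppose it is not. For $\psi$ in the pencil they span, put $H_\psi=L\exp(\fn_{j-1}\cap\ker\psi)$. By \eqref{eq:restriction}, these are uncountably many distinct subgroups. They are spherical, because $Q/H_\psi\cong M\times_L(V_1\oplus\dots\oplus V_j)$. There are countably many conjugacy classes of spherical subgroups, since these are determined by discrete invariants \cite{Lo09}. A spherical subgroup has finitely many fixed points on $G/Q$. So the $H_\psi$ fall into countably many $Q$-conjugacy classes.

An element of $Q$ conjugating $H_\psi$ to $H_{\psi'}$ can be chosen to normalize $L$. Its component in $Q^u$ then centralizes $L$, so it lies in $H_\psi$ because $V^L=0$. Hence the element can be chosen in $\N_M(L)$, where $LC$ has finite index. We conclude that two distinct groups $H_\psi$, $H_{\psi'}$ are conjugate by some $g\in C$.

By Schur's lemma, $\Ad(g)$ multiplies each $\phi_l$ with $l<j$ by a scalar, and $\psi'\circ\Ad(g)$ is proportional to $\psi$. The first property says that $\beta(g)$ is constant for $\beta\in\Psi_l$. By Lemma~\ref{lem:top}, $\gamma(g)$ is then constant on the elements with top $\sigma$. So $\psi'$ is proportional to $\psi$, a contradiction.
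\end{proof}

\subsection{Localizations}\label{s:loc}
Put $\widehat K=HQ^r=LCQ^u$ and $F=\widehat K/H\subseteq Y$. By Lemma~\ref{lem:torus}, the map $(x,v)\mapsto x^{-1}\cdot v$ identifies $F$ with $(A\times V)/A_0$. A function $f$ of degree $\lambda\in\Z\Sigma^u$ pulls back to $x^{-\lambda}f|_V$. It follows that $LQ^u$ acts on $F$ as in \eqref{eq:lift}, and that $g\in C$ multiplies $x_\sigma$ by $\sigma(g)$.

Let $\Omega\subset\C^{\Sigma^u}\times V$ be the open set where, for each $j$, the block $((x_\sigma)_{\sigma\in\Sigma_j},v_j)$ is non-zero. By admissibility, $\widetilde F=\Omega/A_0$ is a tower of $s$ projective bundles, one for each block. Every monomial $x^\gamma$ in the $V_j$-component of $\widetilde\xi$ involves a variable of $\Sigma_j$, so $Q^u$ preserves $\Omega$. Thus $\widetilde F$ is a smooth $\widehat K$-equivariant completion of $F$.

\begin{proposition}\label{prop:loc}
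Let $I\subseteq\Sigma^u$, and let $\widetilde F_I\subseteq\widetilde F$ be defined by $x_\sigma=0$ for $\sigma\notin I$. The stabilizer in $\widehat K$ of a general point of $\widetilde F_I$ is a generic stabilizer of the localization of $X$ with spherical roots $\Sigma_M\cup I$.
\end{proposition}

\begin{proof}
The variety $G\times_{\widehat K}\widetilde F$ is a smooth embedding of $G/H$, with boundary divisors $x_\sigma=0$. The base point of $G/\widehat K$ lies in the open $B$-orbit, so orders of $B$-eigenfunctions can be computed on $\widetilde F$. The order of $f_\lambda$ along $x_\sigma=0$ is $-\lambda_\sigma$. Hence this divisor has the same valuation as $D^\sigma$.

A color meets $\widetilde F$ in $\{p_D(v)=0\}$ or not at all, so none contains $\widetilde F_I$. Thus the open orbit of $G\times_{\widehat K}\widetilde F_I$ has the same colored cone as the open orbit of $\bigcap_{\sigma\in\Sigma^u\setminus I}D^\sigma$. The two orbits are isomorphic by \cite[Theorem 2.3]{Kn91}.
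\end{proof}

We have $\widetilde F_\emptyset=\prod_j\p(V_j)$, with trivial action of $Q^r$. So the stabilizer $H_M\subseteq LC$ of a general point of $\prod_j\p(V_j)$ is the wonderful subgroup of $M$ associated with the localization of $\s$ in $S_M$. Its colors are those moved by $S_M$. This locates $V_j$ inside $\fg(-\gamma)$, even when the latter is reducible under $L$.

\begin{corollary}\label{cor:line}
Let $\gamma\in\Psi_j$, and let $\widehat\gamma$ be the highest root of $\fg(\gamma)$. Then $\widehat\gamma\in\Gamma\cap(\gamma+\IN\Sigma_M)$. There is a unique $H_M$-stable line in $\fg(-\gamma)$ whose orbit map $M/H_M\to\p(\fg(-\gamma))$ pulls the $B_M$-stable hyperplane back to $\sum_D c(D,\widehat\gamma)D$, where $D$ runs over the colors of $M/H_M$. Under $LC$, this line generates the copy of $V_j$ in $\fg(-\gamma)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:radical}, $\widehat\gamma\in\Gamma$ and $\deg\widehat\gamma=e_j$. By Lemma~\ref{lem:torus}, $\widehat\gamma-\gamma\in\Z\Sigma_M$. For $\mu\in\Sigma_M$ we have $(\widehat\gamma,\mu)\geq0\geq(\gamma,\mu)$. Since $\Sigma_M$ is linearly independent with non-acute angles, $\widehat\gamma-\gamma\in\IN\Sigma_M$.

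An embedding $\iota\colon V_j\to\fg(-\gamma)$ gives a map $Y\to\fg(-\gamma)$, $[g,v]\mapsto g\,\iota(v_j)$. The highest weight linear form pulls back to $f_{\widehat\gamma}$. The open $M$-orbit of $Y$ is an $A$-torsor over $M/H_M$, so the line $\C\iota(v_j)$ has the stated divisor. It is unique, because a matrix coefficient on the derived group of $M$ is determined by its divisor up to a scalar.
\end{proof}

These results construct $H$ from $H_M$ in one step. The group $LC\supseteq H_M$ corresponds to the colors of $M/H_M$ which appear in some $E_j$. The $f_\lambda$, with $\lambda$ killed by all colors of all $E_j$, are the $B_M$-eigenfunctions of $M/L$. They are determined on $M$ by their weights and divisors, and $L$ is their common stabilizer in $LC$. Corollary~\ref{cor:line} and Theorem~\ref{thm:radical} then give $\fh^u$.

\section{Quotients of type $(\mathscr L)$}\label{s:L}

\subsection{The list of all quotients}
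We keep the notation of \S\ref{s:radical}. Given an admissible numbering and $0\leq m\leq s$, let $C_m\subseteq C$ be defined by the equations $\gamma=\gamma'$, for $\gamma,\gamma'\in\Psi_j$ and $j\leq m$. By Theorem~\ref{thm:radical}, $C_m$ is the normalizer of $\fn_m$ in $C$. Put $K_m=LC_m\exp\fn_m$, and let $|E_j|$ be the set of colors appearing in $E_j$.

\begin{theorem}\label{thm:all}
The subgroups of type $(\mathscr L)$ contained in $HQ^r$ are exactly the groups $K_m$, for all admissible numberings and all $m$. The distinguished set $\Delta'$ of $K_m$ satisfies
\[
\Delta'=\bigcup_{j>m}|E_j|,\qquad \Sigma(\Delta')=\bigcup_{j>m}\Sigma_j,\qquad
\defect(\s/\Delta')-\defect(\s)=\sum_{j>m}(|\Sigma_j|-1).
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:torus} and~\ref{lem:top}, $C_m/(C\cap L)$ is a torus of dimension $\sum_{j>m}(|\Sigma_j|-1)$. So $K_m$ is co-connected, and the formula for the defect will follow from the first assertion.

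A color dominates $G/K_m$ if and only if its trace on $F$ dominates $\widehat K/K_m$. Since $p_D$ is multihomogeneous, this means that $\{p_D=0\}$ dominates $V_1\oplus\dots\oplus V_m$, that is, that $p_D$ involves some $v_j$ with $j>m$. This gives the formula for $\Delta'=\Delta_{K_m}$.

Let $H\subseteq K\subseteq HQ^r$, with $K$ co-connected and of finite index in its normalizer. Its image in $M$ is $LC'$ for some $C'\subseteq C$, and $K^u=K\cap Q^u$. A Levi subgroup of $K$ containing $L$ is conjugate to $LC'$ by an element of $Q^u$ which centralizes $L$. Such an element lies in $H^u$, so $K=LC'K^u$. Choose a maximal chain passing through $\fk^u$, say $\fk^u=\fn_m$. Then $C'\subseteq C_m$. The group $K_m$ normalizes $K$ with connected quotient, so $K=K_m$.

Conversely, $\Delta_{K_m}$ is a distinguished subset of $\Delta_{HQ^r}$. So it is the set of some $K$ as above, which is of the form $K_{m'}$ for some admissible numbering. Each $E_j$ has a color of its own, so the two sets of indices coincide, and $K=K_m$.

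It remains to compute $\Sigma(\Delta')$. For large $N$, the combination $\sum_{j>m}N^jE_j$ is positive on $\bigcup_{j>m}\Sigma_j$ and zero on the other spherical roots. So a root $\sigma\in\Sigma_j$ with $j>m$ occurs in no element of $\Sigma/\Delta'$. Since $\pi(\sigma)\notin S_M\supseteq S^p/\Delta'$, it belongs to $\Sigma(\Delta')$.

Let $\sigma\in\Sigma_j$ with $j\leq m$, and let $\gamma\in\Psi_j$ have top $\sigma$. By Corollary~\ref{cor:line}, $\widehat\gamma$ lies in $\Gamma\cap\IN\Sigma$ and has degree $e_j$. So all colors of $\Delta'$ vanish on $\widehat\gamma$. As $\sigma$ occurs in $\widehat\gamma$, we have $\sigma\notin\Sigma(\Delta')$.

Finally, suppose $\sigma\in\Sigma_M\cap\Sigma(\Delta')$. Lemma~\ref{lem:table} gives a color $D\in\Delta''\setminus\Delta'$ which is $\leq0$ on $\Sigma/\Delta'$. By minimality of $\Delta''$, no non-negative combination of $\Delta''\setminus\{D\}$ is positive on all of $\Sigma$. By duality of convex cones, all colors of $\Delta''\setminus\{D\}$ are $\leq0$ on some non-zero $\mu\in\IN\Sigma$. Now $(*)$ for $\Delta'$ gives $\mu\in\IN(\Sigma/\Delta')$, so $c(D,\mu)\leq0$. Then $(*)$ for $\Delta''$ contradicts $\Sigma/\Delta''=\emptyset$.
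\end{proof}

\subsection{Minimal quotients}

\begin{theorem}\label{thm:minimal}
Let $\Delta'$ be a minimal non-empty distinguished set, with subgroup $K$. It is of type $(\mathscr L)$ if and only if $\Sigma(\Delta')\neq\emptyset$. In this case write $\Sigma(\Delta')=\{\sigma_0,\ldots,\sigma_k\}$ and $W=\fk^u/\fh^u$. For suitable Levi subgroups $L\subseteq L_K$ of $H$ and $K$, the following hold.
\begin{enumerate}
\item We have $k=\defect(\s/\Delta')-\defect(\s)$. There is a unique combination $\sum d(D)D\in\IN\Delta'$ with value $1$ on $\sigma_0,\ldots,\sigma_k$ and $0$ on the other spherical roots. The $L$-module $W$ is simple, of dimension $\sum d(D)\kappa_D$.
\item There is an $L_K$-module decomposition $\fk^u=\mathfrak u\oplus W_0\oplus\dots\oplus W_k$, with $\mathfrak u\supseteq[\fk^u,\fk^u]$, and there are $L$-isomorphisms $W_i\cong W$, such that
\[
\fh^u=\mathfrak u\oplus\{(w_0,\ldots,w_k)\mid w_0+\dots+w_k=0\}.
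\]
Moreover $W_i\cong W_0\otimes\chi_i$, where $\chi_1,\ldots,\chi_k$ are a basis of the character group of the torus $L_K/L$.
\item The group $K$ acts on $\p(\C^{k+1}\oplus W)$ by projective transformations, and $K/H$ is the open set $x_0\cdots x_k\neq0$. For any $I\subseteq\{0,\ldots,k\}$, the stabilizer $H_I$ of a general point of $\p(\C^I\oplus W)$ is the wonderful subgroup of the localization $\s_I$ of $\s$ in $\Sigma\setminus\{\sigma_i\mid i\notin I\}$.
\item If $I\neq\emptyset$, the inclusion $H_I\subset K$ is minimal of type $(\mathscr L)$, and $\defect(\s_I)=\defect(\s)+k+1-|I|$.
\end{enumerate}
\end{theorem}

Parts (3) and (4) show that the conditions of \cite[Definition 5.3.1]{BP14} hold for every minimal quotient which raises the defect. It is remarked there that this could be checked by a long verification on the list of primitive systems. Part (2) gives the description of $H$ in \cite[Theorem 5.3.1]{BP14}, without the assumptions of spherical closedness and for all $k\geq0$.

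\begin{proof}
Let $\Delta'$ be of type $(\mathscr L)$. By Theorem~\ref{thm:all} and minimality, $K=K_{s-1}$ for some $Q$ and some admissible numbering. So $\Delta'=|E_s|$, $\Sigma(\Delta')=\Sigma_s\neq\emptyset$, $W=V_s$ and $L_K=LC_{s-1}$. Part (1) follows from Theorem~\ref{thm:all} and Lemma~\ref{lem:E}.

By Lemma~\ref{lem:top}, all elements of $\Psi_s$ with top $\sigma_i$ have the same restriction $\gamma_i$ to $C_{s-1}$. The $\gamma_0-\gamma_i$ with $i\geq1$ are a basis of the character group of $C_{s-1}/(C\cap L)=L_K/L$. By \S\ref{s:end}, the map $\phi^{\sigma_i}\colon\fk^u\to W$ is non-zero and kills $[\fk^u,\fk^u]$. It defines a simple quotient $L_K$-module $W_i$, on which $C_{s-1}$ acts by $-\gamma_i$. The $W_i$ are pairwise non-isomorphic, so $\fk^u\to\bigoplus W_i$ is surjective. Since $\fh^u$ is the kernel of $\sum_i\phi^{\sigma_i}$ on $\fk^u$, we obtain (2).

The last projective bundle of the tower $\widetilde F$ is $\widehat K$-equivariant. The point $x=1$, $v=0$ of its base has open orbit and stabilizer $K$. The fiber over it is $\p(\C^{k+1}\oplus W)$. On this fiber $L$ acts through $W$, the group $C_{s-1}$ scales the $x_i$, and $\xi\in\fk^u$ translates $w$ by $\sum x_i\phi^{\sigma_i}(\xi)$. Part (3) now follows from Proposition~\ref{prop:loc}.

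For $I\neq\emptyset$ we can take $H_I=L_IH_I^u$, where $\fh_I^u$ is the kernel of $\sum_{i\in I}\phi^{\sigma_i}$ on $\fk^u$ and $L_I$ is its normalizer in $L_K$. The quotient $L_K/L_I$ is a torus of dimension $|I|-1$, which gives the defect. Also $Q$ is minimal containing $H_I$, and $K\subseteq H_IQ^r$. Let $H_I\subseteq K'\subseteq K$. Since $W$ is simple, $K'\cap K^u$ is $H_I^u$ or $K^u$. In the first case $K'$ normalizes $H^u_I$, so $K'=H_I$. In the second case $K'$ is normal in $K$, so $K'=K$ if $K'$ has finite index in its normalizer. This proves (4).

It remains to show that $\Delta'$ is of type $(\mathscr L)$ if there is some $\sigma\in\Sigma(\Delta')$. Put $\alpha=\pi(\sigma)$. The color of $\s/\Delta'$ moved by $\alpha$ is $\leq0$ on $\Sigma/\Delta'$, so the other colors of $\s/\Delta'$ contain a parabolic set. Hence, after a conjugation, there is a parabolic subgroup $P\supseteq B_-$, minimal containing $K$, such that $\alpha$ is not a root of its standard Levi subgroup. Put $H'=HP^r$ and $K'=KP^r$. We claim that $H$ has infinite index in $K\cap H'$.

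Suppose not. Then $\fk/\fh\cong\fk'/\fh'$ as $H$-modules, and the map
\begin{equation}\label{eq:finite}
G/H\to G/(K\cap H')=G/K\times_{G/K'}G/H'
\end{equation}
is finite. The group $\N_G(H')^\circ$ normalizes $K'$, because it fixes the data which determine this co-connected subgroup. Since $K'$ has finite index in its normalizer, $\N_G(H')^\circ\subseteq K'$. So the Lie algebra of $\N_G(H')/H'$ embeds in $(\fk/\fh)^H=0$.

Thus $H'$ corresponds to a distinguished set. The spherical roots of $G/H'$ are trivial on the connected center of the Levi subgroup of $P$, so $\sigma$ occurs in none of them. The valuation of $D^\sigma$ is therefore trivial on both $\C(G/K)$ and $\C(G/H')$. As \eqref{eq:finite} is proper, this valuation has a center on $G/H$. This is absurd, and the claim is proved.

The group $K_1=H(K\cap H')^\circ$ is then co-connected and different from $H$. By minimality, $\Delta_{K_1}=\Delta'$. If $Q\subseteq P$ is a parabolic subgroup minimal containing $H$, then $K_1\subseteq HP^r\subseteq HQ^r$. Hence $\Delta'\subseteq\Delta_{HQ^r}$, that is, $K\subseteq HQ^r$.
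\end{proof}

\section{The conjecture of Bravi and Pezzini}\label{s:conj}

\subsection{Statement and proof}
We recall the setting of \cite[\S5.2]{BP14}. A color is \emph{negative} if it is $\leq0$ on all spherical roots. It is then moved by a unique simple root, and it is \emph{exterior} if that root is outside the support of the spherical roots. Let $\Delta'$ be a minimal non-empty distinguished set, with subgroup $K$, and put
\[
S_{\Delta'}=\supp\Sigma\setminus\big(\supp(\Sigma/\Delta')\cup S^p/\Delta'\big).
\]
These are the simple roots moving a color which is exterior negative for $\s/\Delta'$ but not for $\s$. The hypotheses of the conjecture are:
\begin{itemize}
\item[(i)] $S_{\Delta'}\neq\emptyset$;
\item[(ii)] each color which is negative for $\s/\Delta'$ but not for $\s$ is exterior for $\s/\Delta'$.
\end{itemize}

Let $P\supseteq B_-$ be the parabolic subgroup with simple roots $S\setminus S_{\Delta'}$, and $G'$ the semisimple part of its standard Levi subgroup. Up to conjugation, $K=P^rK_{\Delta'}$ with $K_{\Delta'}=K\cap G'$. Let $H_{\Delta'}\subseteq K_{\Delta'}$ be the wonderful subgroup of $G'$ given by localizing $\s$ and $\Delta'$ in $S\setminus S_{\Delta'}$. For $\alpha\in S_{\Delta'}$, let $U_\alpha\subseteq\mathfrak p^u$ be the simple $G'$-module of highest weight $-\alpha$. The conjecture asserts:
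\begin{itemize}
\item[(C1)] for some simple $K_{\Delta'}$-module $W$, the space $\p(W)$ has an open orbit isomorphic to $K_{\Delta'}/H_{\Delta'}$;
\item[(C2)] the $K_{\Delta'}$-module $W^*$ embeds in $U_\alpha^*$ for every $\alpha\in S_{\Delta'}$.
\end{itemize}

\begin{theorem}\label{thm:conj}
Assume \textup{(i)}. Then $\Delta'$ is of type $(\mathscr L)$. Let $W=W_0$ be as in Theorem~\ref{thm:minimal}, where $\sigma_0$ is chosen with support meeting $S_{\Delta'}$.
\begin{enumerate}
\item Assertion \textup{(C1)} holds if and only if the support of every $\sigma\in\Sigma(\Delta')$ meets $S_{\Delta'}$, and then it holds for this $W$. This is the case under hypothesis \textup{(ii)}.
\item For every $\alpha\in S_{\Delta'}$ there is a character $\chi$ of $K$, trivial on $H$, such that the $K_{\Delta'}$-module $(W\otimes\chi)^*$ embeds in $U_\alpha^*$. In particular $\p(W^*)$ embeds equivariantly in $\p(U_\alpha^*)$.
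\item Assertion \textup{(C2)} holds if $|S_{\Delta'}|=1$, and hence if $\defect(\s/\Delta')=\defect(\s)$. It is false in general, even under \textup{(ii)}.
\end{enumerate}
\end{theorem}

\begin{proof}
A spherical root $\sigma$ whose support contains $\alpha\in S_{\Delta'}$ lies in $\Sigma(\Delta')$, and $\pi(\sigma)=\alpha$. So Theorem~\ref{thm:minimal} applies, and we use the notation of its proof. We have $S_{\Delta'}\subseteq\pi(\Sigma_s)$, whence $Q\subseteq P$. The supports of the elements of $\Psi_1,\ldots,\Psi_{s-1}$ avoid $S_{\Delta'}$, whence $P^r\subseteq K$. The group $P^r$ acts by scalars on each $W_i$, so $W_i$ is a simple $K_{\Delta'}$-module.

Let $I$ be the set of those $i$ for which $\supp\sigma_i$ avoids $S_{\Delta'}$. Then $P^r$ acts trivially on $\p(\C^I\oplus W)$, and $\s_I$ is the parabolic induction of the localization of $\s$ in $S\setminus S_{\Delta'}$. By Theorem~\ref{thm:minimal}(3), $H_{\Delta'}=H_I\cap G'$, and $K_{\Delta'}/H_{\Delta'}$ is the open orbit of $\p(\C^I\oplus W)$. If $I=\emptyset$, this is (C1). If $I\neq\emptyset$, the unipotent radical of $K_{\Delta'}$ acts non-trivially on this orbit. It acts trivially on every simple module, so (C1) fails.

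Suppose $i\in I$, and put $\alpha=\pi(\sigma_i)$. Since $\alpha\notin S_{\Delta'}$, we have $\alpha\in\supp(\Sigma/\Delta')$. So $\alpha$ lies in the support of a spherical root other than $\sigma_i$. Both roots belong to $\Sigma^u$, and Lemma~\ref{lem:fibers} for $\Delta''$ gives $\alpha\in\Sigma$. The color outside $\Delta'$ moved by $\alpha$ is then positive on $\alpha$, so it is not negative for $\s$. By Lemma~\ref{lem:table} it is negative for $\s/\Delta'$, where it is not exterior. Hence (ii) fails. This proves (1).

Let $\alpha\in S_{\Delta'}$, and choose $i$ with $\pi(\sigma_i)=\alpha$. Every element of $\Psi_s$ with top $\sigma_i$ has coefficient $1$ at $\alpha$, and $0$ at the other roots of $S_{\Delta'}$. So $\phi^{\sigma_i}$ is non-zero on $U_\alpha\subseteq\fk^u$. It gives a $K_{\Delta'}$-equivariant surjection $U_\alpha\to W_i\cong W\otimes\chi_i$, where $\chi_0=1$. Dualizing gives (2).

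If $|S_{\Delta'}|=1$ we can take $i=0$, which gives (C2). This applies to quotients of constant defect, because $|S_{\Delta'}|\leq k+1$. The counterexample is given in \S\ref{ex:counter}.
\end{proof}

\subsection{Examples}

\subsubsection{}\label{ex:counter}
Let $G=\mathrm{SL}(3)\times\mathrm{SL}(2)$, with simple roots $\alpha_1,\alpha_2,\alpha'$. Take $S^p=\emptyset$, $\Sigma=S$, and the following Cartan pairing.
\[
\begin{array}{l|rrrrr}
 &D^+_{\alpha_1}&D^-_{\alpha_1}&D&D^-_{\alpha_2}&D^-_{\alpha'}\\ \hline
\alpha_1&1&1&0&-1&0\\
\alpha_2&0&-1&1&1&-1\\
\alpha'&0&0&1&-1&1
\end{array}
\]
For $\Delta'=\{D\}$ we get $\Sigma/\Delta'=\{\alpha_1\}$. The negative colors of the quotient are $D^-_{\alpha_2}$ and $D^-_{\alpha'}$, and both are exterior. So (i) and (ii) hold, with $S_{\Delta'}=\{\alpha_2,\alpha'\}$. Here $G'=\mathrm{SL}(2)$, and $K_{\Delta'}$ is a maximal torus of $G'$. The module $U_{\alpha'}$ is trivial, while $U_{\alpha_2}$ is the standard representation. They have no common weight, so (C2) fails for every choice of $W$.

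\subsubsection{}
Consider the system for $\mathrm{Sp}(10)$ in \cite[\S5.2.2]{BP14}, where $\Sigma=S$ and $\Delta'=\Delta\setminus\{D^-_{\alpha_3}\}$. We have $\Sigma(\Delta')=\{\alpha_3\}$, and the combination of Theorem~\ref{thm:minimal}(1) is
\[
4D^+_{\alpha_1}+2D^+_{\alpha_2}+3D^+_{\alpha_4}+D^-_{\alpha_1}+2D^-_{\alpha_2}.
\]
All $\kappa_D$ equal $1$, so $\dim W=12$ and $W=\fg(-\alpha_3)\cong\C^3\otimes\C^4$.

\subsubsection{}
The system for $\mathrm{SO}(7)$ in \cite[\S5.2.4]{BP14} lies outside the scope of the conjecture. Its spherical roots are $\alpha_1+\alpha_2$, $\alpha_2+\alpha_3$, $\alpha_3$. The colors of the minimal parabolic set $\{D_{\alpha_1},D_{\alpha_2},D^+_{\alpha_3}\}$ take on them the values $(1,-1,0)$, $(1,1,-1)$ and $(-1,0,1)$. Thus $\Sigma_M=\{\alpha_1+\alpha_2\}$, and
\[
E_1=D_{\alpha_1}+D^+_{\alpha_3},\quad E_2=D_{\alpha_2}+D^+_{\alpha_3},\quad \Psi_1=\{\alpha_3\},\quad\Psi_2=\{\alpha_2+2\alpha_3\}.
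\]
Both $V_j$ have dimension $2+1=3$, so $\fh^u=0$. This agrees with $H\cong\mathrm{GL}(3)$.

\end{document}
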